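\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\med}[1]{\langle #1\rangle}
\newcommand{\lap}{\lessapprox}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sW}{\mathsf W}
\newcommand{\sV}{\mathsf V}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfp}{\mathsf p}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An almost optimal rate of convergence for the homogenization of Mean Field Games with local coupling}
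\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rate of convergence in the periodic homogenization of Mean Field Games with small noise, uniformly convex Hamiltonian and local monotone coupling. The data are not well prepared, and the effective solution is not assumed to be smooth or to have positive density. We prove that, up to a power of $|\log\e|$, the optimal cost converges with order $\e$, while the density, the flux and the value function converge with order $\e^{1/2}$. The exponent $1/2$ is optimal for the density. The proof rests on a continuous dependence estimate for the ergodic cell problem, from which we deduce a logarithmic gradient bound for an elliptic regularization of the effective system.
\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification:} 35B27, 35Q89, 49N80, 91A16.}

\section{Introduction}
Mean Field Games (MFG for short), introduced in \cite{ll}, describe the equilibria of a large population of rational agents. When the agents move in a periodic medium and the noise is of the order of the period, the equilibria solve
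\begin{equation}\label{eq:MFG}
\begin{cases}
-\pd_tu^\e-\e\Delta u^\e+H(\frac x\e,Du^\e)=f(\frac x\e,m^\e)&\text{in }Q:=(0,T)\times\T^d,\\[2pt]
\pd_tm^\e-\e\Delta m^\e-\dv\big(m^\e H_p(\frac x\e,Du^\e)\big)=0&\text{in }Q,\\[2pt]
m^\e(0)=m_0,\qquad u^\e(T)=u_T&\text{in }\T^d.
\end{cases}
\end{equation}
As $\e\to0$, a formal expansion gives the first order system
\begin{equation}\label{eq:eff}
-\pd_tu+\bar H(Du,m)=0,\quad \pd_tm-\dv\big(m\,\bar b(Du,m)\big)=0,\quad m(0)=m_0,\quad u(T)=u_T,
\end{equation}
where $\bar H$ and $\bar b$ are defined through an ergodic MFG on the unit cell. The aim of this paper is to determine how fast \eqref{eq:MFG} approaches \eqref{eq:eff}.

Cesaroni, Dirr and Marchi \cite{cdm} studied the problem for a quadratic Hamiltonian. They proved convergence under additional assumptions and showed that \eqref{eq:eff} is in general not a MFG system (see also \cite{cccm}, and \cite{fgy} for a stationary model). Lions and Souganidis \cite{ls} proved convergence for uniformly convex Hamiltonians, provided that the data are well prepared and that \eqref{eq:eff} has a classical solution, as happens for small $T$. They left general data and the well-posedness of \eqref{eq:eff} to future work. Rates of convergence are known in two special situations. Without oscillations, the vanishing viscosity limit is quantified in \cite{tz}. Without coupling, the optimal rate for a general Hamilton-Jacobi (HJ for short) equation is $\e^{1/2}$ \cite{qsty}, and it becomes almost linear for quadratic Hamiltonians \cite{lty}.

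We consider smooth data with $m_0>0$, an arbitrary horizon, and couplings which grow like $m^\kappa$ with $\kappa(d-2)<2$. Our main result, Theorem \ref{thm:main}, says that up to a power of $|\log\e|$
\begin{description}
\item[(i)] the optimal cost of the control problem associated with \eqref{eq:MFG} converges with order $\e$;
\item[(ii)] the density and the flux converge to their two-scale profiles with order $\e^{1/2}$, and so does the value function where the agents are present.
\end{description}
Nothing is assumed about the solution of \eqref{eq:eff}, whose density may vanish. Proposition \ref{prop:sharp} shows that the exponent in (ii) cannot be improved for the density. We do not know whether the logarithms can be removed.

The starting point is an idea of Camilli and Marchi \cite{cm}, who build on \cite{marchi}. If an ergodic problem is coupled with a slower dynamics, then a continuous dependence estimate for it supplies the missing regularity in the slow variables, and thus a rate of homogenization. Here the ergodic problem is a system, and we obtain the estimate from the monotonicity argument of \cite{ll}. Its constant is independent of the macroscopic parameters, and this allows a second use of it, which is the main new step. System \eqref{eq:eff} is the Euler-Lagrange equation of a convex integrand $K$, and the estimate gives $(DK\cdot\zeta)^2\le CK\,D^2K\zeta\cdot\zeta$. From this inequality we deduce that adding an ellipticity $\eta$ produces solutions with gradient of order at most $|\log\eta|^2$. With $\eta\simeq\e$, the correctors are then needed only for parameters of logarithmic size.

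Several other tools are borrowed. Writing a first order MFG as an elliptic equation in $(t,x)$ is due to P.-L. Lions, see \cite{munoz}; the gradient bounds there use Bernstein's method and growth conditions which we cannot verify for $K$. The duality is that of \cite{cgpt}, and estimates by translations and changes of time are in the spirit of \cite{gm,sant}.

Notations and assumptions are collected in Sect.~\ref{sec:not}. In Sect.~\ref{sec:cell} we prove the continuous dependence estimate. Sect.~\ref{sec:eff} deals with the effective system and the logarithmic bound, and Sect.~\ref{sec:hom} with the rate of convergence. Two auxiliary results are proved in the Appendix.

\section{The MFG system: notations and definitions}\label{sec:not}
Let $\T^d=\R^d/\mathbb Z^d$ and $1/\e\in\mathbb N$. We write $\med{\cdot}$ for the mean in the fast variable $y\in\T^d$, $\iint$ for the integral on $Q$ and $\int$ for the integral in $x\in\T^d$. We assume:
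\begin{itemize}
\item[(H1)] $H\in C^2(\T^d\times\R^d)$, $C^{-1}I\le H_{pp}\le CI$ and $|D_yH|\le C(1+|p|^2)$;
\item[(H2)] $f\in C^2(\T^d\times[0,\infty))$ and $C^{-1}(1+m)^{\kappa-1}\le f_m\le C(1+m)^{\kappa-1}$, where $\kappa>0$ and $\kappa(d-2)<2$;
\item[(H3)] $m_0,u_T\in C^\infty(\T^d)$, $m_0>0$ and $\int m_0=1$.
\end{itemize}
For instance, $f=m+V(y)$ is allowed if $d\le3$. Subtracting $f(y,0)$ from $H$ and $f$, and adding a multiple of $T-t$ to $u^\e$, we may suppose that $f(y,0)=0$ and $H(y,0)\le-1$.

The constants $c,C,k>0$ depend only on the data and may vary from one occurrence to the next. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. The argument $y$ of the coefficients is often omitted; for functions on $Q$ it equals $x/\e$.

Set $F(m)=\int_0^mf$, $\Psi(m)=mf(m)-F(m)$ and $\Phi(m)=(1+m)^{(1+\kappa)/2}$. By (H2), for $m,m'\ge0$,
\[
F(m)\simeq\Psi(m)\simeq m^2(1+m)^{\kappa-1},\qquad |\Phi(m)-\Phi(m')|^2\simeq(1+m+m')^{\kappa-1}|m-m'|^2 .
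\]
The last quantity is also comparable to $F(m)-F(m')-f(m')(m-m')$. Since $\Psi_m=mf_m$, we get
\begin{equation}\label{eq:elem}
\begin{split}
|m-m'|^2&\lesssim(1+m+m')\,|\Phi(m)-\Phi(m')|^2,\\
|\Psi(m)-\Psi(m')|^2&\lesssim(\Psi(m)+\Psi(m'))\,|\Phi(m)-\Phi(m')|^2.
\end{split}
\end{equation}
Let $L(b)=\sup_p\{b\cdot p-H(p)\}$ and $F^*(g)=\sup_{m\ge0}\{mg-F(m)\}$. Then $F^*(g)=\Psi(N(g))$, where $N(g)\ge0$ solves $f(N)=g_+$. We introduce the convex conjugate functions
\[
\ell(n,\omega)=nL(\omega/n)+F(n),\qquad \ell^*(s,p)=F^*(s+H(p)),
\]
where $n\ge0$, $\ell(0,0)=0$ and $\ell(0,\omega)=\infty$ for $\omega\ne0$, and their duality gap
\[
\Gamma(n,\omega;s,p)=\ell(n,\omega)+\ell^*(s,p)-ns-\omega\cdot p .
\]
Put $g=s+H(p)$. Then $\Gamma$ is the sum of $n[L(\omega/n)+H(p)]-\omega\cdot p$ and $F(n)+F^*(g)-ng$, so that
\begin{equation}\label{eq:gap}
\Gamma(n,\omega;s,p)\simeq\frac{|\omega-nH_p(p)|^2}{n}+|\Phi(n)-\Phi(N(g))|^2+n\,g_- .
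\end{equation}
On the ball of radius $R\ge2$ the Hessian of $\ell^*$ is bounded by $R^k$. We also note that a nonnegative $C^{1,1}$ function $\gamma$ satisfies
\begin{equation}\label{eq:double}
\gamma(a+e)\le\gamma(a+e)+\gamma(a-e)\le2\gamma(a)+|e|^2\,\|D^2\gamma\|_{L^\infty(B(a,|e|))}.
\end{equation}

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:MFG} is a pair $u^\e,m^\e\in C([0,T];L^1(\T^d))$, with $u^\e\in L^2(0,T;H^1(\T^d))$, $m^\e\ge0$ and $m^\e|Du^\e|^2,\ m^\e f(m^\e)\in L^1(Q)$, which solves \eqref{eq:MFG} in the sense of distributions and satisfies
\[
\iint m^\e\big[f(m^\e)+L(H_p(Du^\e))\big]+\int u_Tm^\e(T)=\int m_0u^\e(0).
\]
\end{definition}
Classical solutions are weak solutions. For existence and uniqueness of weak solutions we refer to \cite{porretta}; our proofs use only Definition \ref{def:weak}. We set
\[
w^\e=m^\e H_p(Du^\e),\qquad \cB(n,\omega)=\iint\ell(n,\omega)+\int u_Tn(T),\qquad J^\e=\cB(m^\e,w^\e).
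\]
The number $J^\e$ is the minimum of $\cB$ under the constraint \eqref{eq:FP} below, see \cite{cgpt}.

We call a triple $(n,\omega,\phi)$ \emph{admissible} if $0\le n\in H^1(Q)\cap C(\overline Q)$, $\omega\in L^2(Q)$,
\begin{equation}\label{eq:FP}
-\pd_tn+\e\Delta n+\dv\omega=0,\qquad n(0)=m_0,
\end{equation}
and $\phi$ is Lipschitz, with $D^2\phi$ bounded and $\phi(T)=u_T$. We put $s_\phi=-\pd_t\phi-\e\Delta\phi$. The next lemma, proved in the Appendix, reduces our problem to the construction of a good admissible triple.

\begin{lemma}\label{lem:stab}
Let $(n,\omega,\phi)$ be admissible, with $n,|s_\phi|,|D\phi|\le R$, $R\ge2$, and $\cG:=\iint\Gamma(n,\omega;s_\phi,D\phi)\le1$. Then
\begin{gather*}
0\le\cB(n,\omega)-J^\e\le\cG,\qquad \iint\Gamma(m^\e,w^\e;s_\phi,D\phi)\le\cG,\\
\|\Phi(m^\e)-\Phi(n)\|_{L^2}+\|m^\e-n\|_{L^1}+\|w^\e-\omega\|_{L^1}+\sup_t\int n|u^\e-\phi|(t)\le R^k\cG^{1/2}.
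\end{gather*}
\end{lemma}

\section{The continuous dependence estimate}\label{sec:cell}
For $P\in\R^d$ and $\alpha\ge0$, the cell problem is
\begin{equation}\label{eq:cell}
\begin{cases}
-\Delta v+H(y,P+Dv)=f(y,\alpha\mu)+\lambda&\text{in }\T^d,\\
\Delta\mu+\dv\big(\mu H_p(y,P+Dv)\big)=0&\text{in }\T^d,\\
\med v=0,\qquad\med\mu=1,\qquad\mu>0.
\end{cases}
\end{equation}
The effective operators are $\bar H(P,\alpha)=\lambda$ and $\bar b(P,\alpha)=\med{\mu H_p(P+Dv)}$. The following result is proved in the Appendix. It is the only place where the condition $\kappa(d-2)<2$ is used.

\begin{proposition}\label{prop:cell}
Problem \eqref{eq:cell} has a unique solution $(v,\mu,\lambda)\in C^2\times(H^1\cap C^0)\times\R$. It depends continuously on $(P,\alpha)$, and
\[
\|Dv\|_\infty+\|\Delta v\|_\infty+\|\mu\|_\infty\le(2+|P|+\alpha)^k .
\]
Moreover $\bar H$ is strictly decreasing in $\alpha$, and $\bar H(P,\alpha)\le C(1+|P|^2)-c\alpha^\kappa$.
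\end{proposition}

It is convenient to use the parameter $\xi=(s,P)\in\R^{d+1}$, where $s$ stands for $-\pd_tu$. If $s+\bar H(P,0)>0$, let $\alpha(\xi)>0$ solve $s+\bar H(P,\alpha)=0$; otherwise let $\alpha(\xi)=0$. With $(v,\mu)$ the solution of \eqref{eq:cell} for $(P,\alpha(\xi))$, we define
\[
M=\alpha\mu,\quad p=P+Dv,\quad W=MH_p(p),\quad z=(\med M,\med W)=(\alpha,\alpha\bar b),\quad K=\med{\Psi(M)}.
\]
These are continuous functions of $\xi$. For $|\xi|\le R$ (always with $R\ge2$), Proposition \ref{prop:cell} gives
\begin{equation}\label{eq:poly}
\alpha+|v|+|p|+|\Delta v|\le R^k,\qquad M\le R^k\alpha,\qquad|W|\le R^kM .
\end{equation}
A prime denotes the quantities associated with a second parameter $\xi'$, and we set
\[
\cD(\xi,\xi')=(z-z')\cdot(\xi-\xi').
\]

\begin{theorem}\label{thm:cd}
The function $K$ is convex and locally $C^{1,1}$, with $DK=z$. For all $\xi,\xi'$,
\begin{gather}
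\med{\Gamma(M,W;s'-\Delta v',p')}=K(\xi')-K(\xi)-z\cdot(\xi'-\xi),\label{eq:breg}\\
\big\langle|\Phi(M)-\Phi(M')|^2+(M+M')|p-p'|^2\big\rangle\lesssim\cD(\xi,\xi'),\label{eq:cd1}\\
|K(\xi)-K(\xi')|^2\lesssim\big(K(\xi)+K(\xi')\big)\,\cD(\xi,\xi').\label{eq:cd2}
\end{gather}
If $|\xi|,|\xi'|\le R$, then
\begin{equation}\label{eq:cd3}
\|M-M'\|_{L^2}^2+\|W-W'\|_{L^2}^2\le R^k\,\cD(\xi,\xi')\le R^{2k}|\xi-\xi'|^2 .
\end{equation}
\end{theorem}
\begin{proof}
The function $g=s-\Delta v+H(p)$ equals $f(M)$ if $\alpha>0$, while $g\le0=M$ if $\alpha=0$. Hence $N(g)=M$, $\Gamma(M,W;s-\Delta v,p)=0$ and $K=\med{\ell^*(s-\Delta v,p)}$. Since $\Delta M+\dv W=0$, every $\tilde v\in C^2(\T^d)$ satisfies
\begin{equation}\label{eq:pair}
\med{M(s'-\Delta\tilde v)+W\cdot(P'+D\tilde v)}=z\cdot\xi'.
\end{equation}
Taking $(\xi',\tilde v)=(\xi,v)$ we find $\med{\ell(M,W)}=z\cdot\xi-K(\xi)$. Taking $\tilde v=v'$ we then obtain \eqref{eq:breg}. As $\Gamma\ge0$ and $z$ is continuous, $K$ is convex and $DK=z$.

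Adding to \eqref{eq:breg} the same identity with $\xi,\xi'$ exchanged, and using \eqref{eq:gap}, we get \eqref{eq:cd1}. Estimate \eqref{eq:cd2} follows from \eqref{eq:cd1}, \eqref{eq:elem} and the Cauchy-Schwarz inequality. Finally,
\begin{equation}\label{eq:dW}
|W-W'|\lesssim|M-M'|(1+|p'|)+M|p-p'|,
\end{equation}
so \eqref{eq:cd1}, \eqref{eq:elem} and \eqref{eq:poly} give the first inequality in \eqref{eq:cd3}. It implies $|z-z'|^2\le R^k|z-z'||\xi-\xi'|$, and therefore the second one.
\end{proof}

By \eqref{eq:cd1}, $DK$ is injective on $\{\alpha>0\}$. We also record some growth properties. Use $\Gamma\ge0$ and \eqref{eq:pair} with $\tilde v=0$ for the upper bound, and Jensen's inequality with $\med g\ge s-C$ for the lower one, to get
\begin{equation}\label{eq:growth}
c\,s_+^{1+1/\kappa}-C\le K(\xi)\le\med{F^*(s+H(P))}.
\end{equation}
Thus $K$ vanishes near $\xi=0$ and for $s\le-C(1+|P|^2)$. By convexity in $s$,
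\begin{equation}\label{eq:alpha}
\alpha(\xi)=\pd_sK(\xi)\gtrsim s^{1/\kappa}\qquad\text{for }s\ge C(1+|P|^2).
\end{equation}
Moreover $\med g\le\med{f(M)}\lesssim1+K$, whence
\begin{equation}\label{eq:coerc}
c|P|^2\le c\med{|p|^2}\le C(1+K(\xi))-s .
\end{equation}

\begin{lemma}\label{lem:hess}
For a.e. $\xi$ the following properties hold.
\begin{itemize}
\item[(i)] $(DK\cdot\zeta)^2\lesssim K\,D^2K\zeta\cdot\zeta$ for all $\zeta\in\R^{d+1}$.
\item[(ii)] If $|\xi|\le R$, then $|D^2K|\le R^k$ and $|D^2K|\le R^k\pd_{ss}K$.
\item[(iii)] Given $C_0$, there are $s_0,C_1$ such that $|D^2K|\le C_1s^2\pd_{ss}K$ if $|P|\le C_0$ and $|s|\ge s_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Point (i) follows from \eqref{eq:cd2} with $\xi'=\xi+t\zeta$, $t\to0$. It gives $\pd_{ss}K\gtrsim\alpha^2/K$ where $\alpha>0$. Since $K\le R^k\alpha^2$ by \eqref{eq:poly}, and $D^2K=0$ a.e. where $\alpha=0$, point (ii) follows from \eqref{eq:cd3}.

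In (iii) we only have to consider large positive $s$. By \eqref{eq:dW}, \eqref{eq:elem} and \eqref{eq:cd1},
\[
|z-z'|^2\lesssim\med{(1+M+M')(1+|p'|^2)}\,\cD(\xi,\xi'),
\]
hence $|D^2K|\lesssim\med{(1+M)(1+|p|^2)}$. Now $\med M+\med{|p|^2}\lesssim1+K$ by \eqref{eq:coerc}. Also $\med{M|p|^2}\lesssim\alpha+\med{\ell(M,W)}$ and $\med{\ell(M,W)}\le z\cdot\xi\le K(2\xi)$. By \eqref{eq:growth} we conclude that $|D^2K|\lesssim s^{1+1/\kappa}$. On the other hand $\pd_{ss}K\gtrsim\alpha^2/K\gtrsim s^{1/\kappa-1}$, by \eqref{eq:alpha} and \eqref{eq:growth}.
\end{proof}

\section{The effective system}\label{sec:eff}
We write $\nabla=(\pd_0,\pd_1,\dots,\pd_d)$ with $\pd_0=-\pd_t$. Formally, \eqref{eq:eff} is the degenerate elliptic equation $\nabla\cdot DK(\nabla u)=0$. Let $\varrho_\eta$ be a standard even mollifier on $\R^{d+1}$, supported in the ball of small radius $\eta$, and set
\[
K_\eta=K*\varrho_\eta+\tfrac\eta2|\xi|^2,\qquad A=D^2K_\eta\ge\eta I .
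\]
The three properties in Lemma \ref{lem:hess} are preserved by averages and sums (for (i), by the Cauchy-Schwarz inequality). So they hold for $K_\eta$, uniformly in $\eta$. Since $K_\eta(0)=0$, we have
\begin{equation}\label{eq:Keta}
K\le K_\eta\le DK_\eta\cdot\xi,\qquad |K_\eta-K|+|DK_\eta-DK|\le\eta R^k\quad\text{for }|\xi|\le R .
\end{equation}
We consider the regularized problem
\begin{equation}\label{eq:reg}
\nabla\cdot DK_\eta(\nabla u_\eta)=0\ \text{ in }Q,\qquad\pd_sK_\eta(\nabla u_\eta)=m_0\ \text{ at }t=0,\qquad u_\eta(T)=u_T .
\end{equation}
With $z_\eta=(\alpha_\eta,w_\eta)=DK_\eta(\nabla u_\eta)$, a smooth solution satisfies
\begin{equation}\label{eq:green}
\iint z_\eta\cdot\nabla\psi=\int m_0\psi(0)-\int\alpha_\eta(T)\psi(T)\qquad\text{for all Lipschitz }\psi .
\end{equation}
By convexity it maximizes $\int m_0\psi(0)-\iint K_\eta(\nabla\psi)$ under the condition $\psi(T)=u_T$. We call $J_\eta$ the maximum. From now on,
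\[
X\lap Y\quad\text{means}\quad X\le C|\log\eta|^k\,Y,\qquad\text{and}\qquad X=\tilde O(Y)\quad\text{means}\quad|X|\lap Y .
\]

\begin{proposition}\label{prop:log}
Problem \eqref{eq:reg} has a solution $u_\eta\in C^\infty(\overline Q)$, and
\begin{gather}
|u_\eta|\le C,\qquad|Du_\eta|\le C|\log\eta|,\qquad|\pd_tu_\eta|\le C|\log\eta|^2,\label{eq:log}\\
\sum_{j=0}^d\iint A(\nabla u_\eta)\nabla\pd_ju_\eta\cdot\nabla\pd_ju_\eta\lap1.\label{eq:H2}
\end{gather}
\end{proposition}
\begin{proof}
We prove the estimates for a smooth solution $u=u_\eta$, and discuss existence at the end.

\smallskip\noindent\emph{Bound on $u$.} The functions $\max u_T+S(T-t)$ and $\min u_T-S(T-t)$ solve the equation. For $S$ large, independent of $\eta$, we have $\pd_sK_\eta(S,0)\ge\max m_0$ by \eqref{eq:alpha}, and $\pd_sK_\eta(-S,0)<0$. Testing with the positive and negative parts of the differences, we see that $u$ lies between these two functions.

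\smallskip\noindent\emph{A trace inequality.} Let $\psi$ be Lipschitz with $\psi(T)=0$. We use $\psi^2e^{-u}$ in \eqref{eq:green}. By \eqref{eq:Keta} and Lemma \ref{lem:hess}(i),
\begin{align*}
\int m_0\,(\psi^2e^{-u})(0)&=\iint e^{-u}\big(2\psi\,z_\eta\cdot\nabla\psi-\psi^2z_\eta\cdot\nabla u\big)\\
&\le\iint e^{-u}\big(C|\psi|K_\eta^{1/2}(A\nabla\psi\cdot\nabla\psi)^{1/2}-\psi^2K_\eta\big)\lesssim\iint e^{-u}A\nabla\psi\cdot\nabla\psi .
\end{align*}
Since $u$ is bounded and $m_0>0$, we obtain, with a constant independent of $\eta$,
\begin{equation}\label{eq:trace}
\int\psi(0)^2\lesssim\iint A\nabla\psi\cdot\nabla\psi .
\end{equation}

\noindent\emph{Bound on $Du$.} Differentiating \eqref{eq:reg} in $x_j$, $1\le j\le d$, we get
\begin{equation}\label{eq:lin}
\iint A\nabla\pd_ju\cdot\nabla\psi=\int\pd_jm_0\,\psi(0)\qquad\text{whenever }\psi(T)=0 .
\end{equation}
For $h\ge\|Du_T\|_\infty$ take $\psi=(\pm\pd_ju-h)_+$. Set $E_h=\iint A\nabla\psi\cdot\nabla\psi$, and let $Y_h$ be the measure of $\{x:\psi(0,x)>0\}$. By \eqref{eq:trace} and \eqref{eq:lin},
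\[
\|\psi(0)\|_{L^2}^2\lesssim E_h\lesssim\|\psi(0)\|_{L^1}\le Y_h^{1/2}\|\psi(0)\|_{L^2}.
\]
Hence $\|\psi(0)\|_{L^2}^2+E_h\lesssim Y_h$. It follows that $Y_{h+a}\le Ca^{-2}Y_h$ for all $a>0$, and by iteration
\begin{equation}\label{eq:tail}
Y_h\le Ce^{-ch}.
\end{equation}
Only now do we use $A\ge\eta I$. For some $q>2$, the Sobolev trace inequality gives $\|\psi(0)\|_{L^q}^2\lesssim E_h/\eta$, so that
\[
Y_{h+a}\le Ca^{-q}(Y_h/\eta)^{q/2}\qquad\text{for all }a>0.
\]
By Stampacchia's iteration lemma \cite[Ch.~II, Lemma B.1]{ks}, $Y_{h+1}=0$ as soon as $Y_h\le c\,\eta^{q/(q-2)}$. By \eqref{eq:tail}, this happens for $h=C|\log\eta|$. Then $E_{h+1}=0$, that is, $\pm\pd_ju\le h+1$ in $Q$.

\smallskip\noindent\emph{Bound on $\pd_tu$.} At $t=0$, the boundary condition, \eqref{eq:growth} and \eqref{eq:alpha} force $|\pd_tu|\lesssim1+|Du|^2$. Near $t=T$ we use the barriers $u_T\pm\beta(T-t)$, where $\beta(r)=L_0^{-1}\log(1+Sr)$, so that $\beta''=-L_0(\beta')^2$. By Lemma \ref{lem:hess}(iii), for $L_0$ large they are a supersolution and a subsolution wherever $\beta'\ge s_0$. Put $r_0=\min\{T,(2L_0s_0)^{-1}\}$, and choose $S\ge2L_0s_0$ so large that $\beta(r_0)\ge\|u\|_\infty+\|u_T\|_\infty$. Then $\beta'\ge s_0$ on $[0,r_0]$, and comparison in the strip $T-r_0<t<T$ gives $|\pd_tu(T)|\le C$. As $\nabla\cdot(A\nabla\pd_tu)=0$, the maximum principle completes the proof of \eqref{eq:log}.

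\smallskip\noindent\emph{Proof of \eqref{eq:H2}.} Let $q_j=A\nabla\pd_ju\cdot\nabla\pd_ju$. For $j\ge1$, taking $\psi=\pd_j(u-u_T)$ in \eqref{eq:lin} gives $\iint q_j\lap1$. To treat $q_0$, let $X=\nabla^2u$, $q=q_1+\dots+q_d$, and let $e_0,\dots,e_d$ be the canonical basis. We have $|AXe_j|^2\le|A|q_j$ and $\operatorname{tr}(AX)=0$. Hence all the entries in the row of index $0$ of $AX$ are controlled, and $|XAe_0|^2\lesssim|A|q$. Apply $A^{1/2}$ to the identity
\[
A_{00}Xe_0=XAe_0-\sum_{j\ge1}A_{j0}Xe_j .
\]
We get $A_{00}^2\,q_0\lesssim|A|^2q$, and so $q_0\lap q$ by Lemma \ref{lem:hess}(ii).

\smallskip\noindent\emph{Existence.} The bounds \eqref{eq:log} are uniform for the data $(\sigma m_0+1-\sigma,\sigma u_T)$, $\sigma\in[0,1]$. For $\sigma=0$ there is a solution which is affine in $t$. Under \eqref{eq:log} and for fixed $\eta$, the equation is smooth and uniformly elliptic. The $C^{1,\gamma}$ estimates for Dirichlet and conormal problems \cite{lieb} and the Schauder estimates then bound all the derivatives. The linearized problem is uniquely solvable, and we conclude by the method of continuity.
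\end{proof}

We now let $\eta\to0$. The next definition follows the one in \cite{cgpt}, with $u^0$ playing the role of $u(0)$.

\begin{definition}\label{def:eff}
Let $u\in L^\infty(Q)$ with $Du\in L^2(Q)$, $u^0\in L^\infty(\T^d)$ and $m\ge0$. Put $\xi=(-\bar H(Du,m),Du)$ and $z=DK(\xi)=(m,m\bar b(Du,m))$. We say that $(u,u^0,m)$ is a weak solution of \eqref{eq:eff} if $\xi,z,z\cdot\xi\in L^1(Q)$ and, for some probability measure $m_T$,
\begin{itemize}
\item[(a)] $\iint z\cdot\nabla\psi=\int m_0\psi(0)-\int\psi(T)\,dm_T$ for all smooth $\psi$;
\item[(b)] $\iint\big(u\,\pd_tn+n\bar H(Du,m)\big)+\int u^0n(0)\le\int u_Tn(T)$ for all smooth $n\ge0$;
\item[(c)] $\iint z\cdot\xi=\int m_0u^0-\int u_T\,dm_T$.
\end{itemize}
Its two-scale profiles are $\bar M=M(y;\xi(t,x))$ and $\bar W=W(y;\xi(t,x))$. Its cost is
\[
J=\iint\med{\ell(\bar M,\bar W)}+\int u_T\,dm_T=\int m_0u^0-\iint K(\xi).
\]
\end{definition}

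\begin{theorem}\label{thm:eff}
There is a weak solution $(u,u^0,m)$ of \eqref{eq:eff} such that, for $\eta=2^{-j}$ small, $|J_\eta-J|\lap\eta$ and
\begin{multline}\label{eq:rate_eta}
\|\Phi(M(\nabla u_\eta))-\Phi(\bar M)\|_{L^2}+\|M(\nabla u_\eta)-\bar M\|_{L^2}+\|W(\nabla u_\eta)-\bar W\|_{L^2}\\
+\|u_\eta(0)-u^0\|_{L^1}+\iint m|u_\eta-u|\lap\eta^{1/2}.
\end{multline}
All weak solutions have the same $m$, $\bar M$, $\bar W$ and $J$, and the same $Du$ on $\{m>0\}$.
\end{theorem}
\begin{proof}
\emph{Cauchy estimates.} For $\eta=2^{-j}$ write $u_j=u_\eta$ and $\xi_j=(s_j,P_j)=\nabla u_j$. Let $\alpha_j,z_j,K_j,M_j,W_j$ be the quantities of Sect.~\ref{sec:cell} evaluated at $\xi_j$. The maximality of $u_j$ and $u_{j+1}$, together with \eqref{eq:Keta}, gives $|J_\eta-J_{\eta/2}|\lap\eta$. Testing both equations with $u_j-u_{j+1}$ gives
\[
\iint\cD(\xi_j,\xi_{j+1})\lap\eta .
\]
By convexity, $|z_j\cdot(\xi_{j+1}-\xi_j)|\le|K_{j+1}-K_j|+\cD(\xi_j,\xi_{j+1})$. Therefore Theorem \ref{thm:cd} shows that the increments of $\Phi(M_j)$, $M_j$, $W_j$ in $L^2$, and those of $K_j$ and $z_j\cdot\xi_j$ in $L^1$, are $\tilde O(\eta^{1/2})$. Testing \eqref{eq:reg} on $(t,T)$ with $|u_j-u_{j+1}|$, we also get
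\begin{equation}\label{eq:ucauchy}
\int\alpha_\eta|u_j-u_{j+1}|(t)\le\iint|z_\eta\cdot(\xi_j-\xi_{j+1})|\lap\eta^{1/2}.
\end{equation}
All these bounds are summable in $j$. So the sequences above converge in norm and a.e.; let $(m,w)=\lim z_j$. By \eqref{eq:ucauchy} at $t=0$, $u_j(0)$ converges in $L^1$ to some $u^0$. Since $\|\alpha_\eta-m\|_{L^2}\lap\eta^{1/2}$ and $|u_j|\le C$, \eqref{eq:ucauchy} also gives $\iint m|u_j-u_{j+1}|\lap\eta^{1/2}$.

By maximality $\iint K_j\le C$, so $Du_j$ is bounded in $L^2$ by \eqref{eq:coerc}. Along a subsequence $u_j\rightharpoonup u$ and $Du_j\rightharpoonup Du$ in $L^2$. Summing the increments, we obtain all the stated estimates once the limits are identified.

\smallskip\noindent\emph{Identification of the limits.} Let $\xi=(-\bar H(Du,m),Du)$. From $z_j\cdot\xi_j\ge0$ and \eqref{eq:coerc} we have
\[
c\alpha_j|P_j|^2\le C\alpha_j(1+K_j)+|z_j||P_j|.
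\]
Hence $P_j$, and with it $s_j=-\bar H(P_j,\alpha_j)$, stays bounded at a.e. point of $\{m>0\}$. Every limit point of $\xi_j$ is mapped by $DK$ to $(m,w)$. By injectivity $\xi_j$ converges a.e. on $\{m>0\}$, and the limit must be $\xi$. On $\{m=0\}$ the $L^2$ norm of $\alpha_j$ is $\tilde O(\eta^{1/2})$, and $M_j,W_j,K_j,z_j\cdot\xi_j$ are $\tilde O(\alpha_j)$; so they tend to $0$ there. Thus the limits are $\bar M$, $\bar W$, $K(\xi)$ and $z\cdot\xi$, and $J_\eta\to J$.

We have $\alpha_\eta(T)\ge-\tilde O(\eta)$ and $\int\alpha_\eta(T)=1$, so a subsequence of $\alpha_\eta(T)$ converges to a probability measure $m_T$. Then (a) follows from \eqref{eq:green}, and (c) from \eqref{eq:green} with $\psi=u_j$. By \eqref{eq:coerc} and Proposition \ref{prop:cell}, $-C(1+K(\xi))\le\bar H(Du,m)\le C(1+|Du|^2)$, so $\xi\in L^1$.

To get (b), we multiply the inequality $s_j+\bar H(P_j,\alpha_j)\le0$ by $n$ and integrate. On $\{m>0\}$ we use Fatou's lemma and $\bar H(P_j,\alpha_j)\ge-C(1+K_j)$. On $\{m=0\}$, the maximum principle in \eqref{eq:cell} gives
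\[
\bar H(P_j,\alpha_j)\ge\bar H(P_j,0)-\max_yf(M_j)\ge\bar H(P_j,0)-\tilde O(\alpha_j).
\]
The function $\bar H(\cdot,0)$ is convex, because $\{s+\bar H(P,0)\le0\}=\{K=0\}$ is a convex set. We conclude by weak lower semicontinuity.

\smallskip\noindent\emph{Uniqueness.} Consider any weak solution. Use (a) with $\psi=u_\eta$, and (b) with $n=\alpha_\eta+\beta$, where the constant $\beta\lap\eta$ makes $n\ge0$. Combining them with (c) and \eqref{eq:green}, we find $\iint(z-z_\eta)\cdot(\xi-\nabla u_\eta)\lap\eta$, with a constant depending on the solution. As $\xi\in L^1$, \eqref{eq:Keta} gives $\iint\cD(\xi,\nabla u_\eta)\lap\eta$. By \eqref{eq:cd1}, \eqref{eq:elem} and \eqref{eq:dW}, $\bar M$ and $\bar W$ are the $L^1$ limits of $M(\nabla u_\eta)$ and $W(\nabla u_\eta)$. They determine $z$, $m_T$, $J$ and, by injectivity, $Du$ on $\{m>0\}$.
\end{proof}

\begin{remark}
Interpolating between \eqref{eq:log} and the $L^2$ bound on the increments of $M_j$, we see that $\bar M$, and hence $m$, belongs to $L^q$ for every $q<\infty$.
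\end{remark}

\section{The rate of convergence}\label{sec:hom}
To compare oscillating functions with two-scale profiles we use the unfolding operator \cite{cdg},
\[
\cT g(t,x,y)=g(t,\e\lfloor x/\e\rfloor+\e y),\qquad y\in[0,1)^d .
\]
It is an isometry from $L^q(Q)$ into $L^q(Q\times\T^d)$.

\begin{theorem}\label{thm:main}
Assume (H1)--(H3). Let $(u^\e,m^\e)$ be a weak solution of \eqref{eq:MFG}, and let $(u,u^0,m)$ be the solution of \eqref{eq:eff} given by Theorem \ref{thm:eff}. There exist $C,k$ such that, for $\e$ sufficiently small,
\begin{gather}
|J^\e-J|\le C\e\,|\log\e|^k,\label{eq:main1}\\
\|\Phi(\cT m^\e)-\Phi(\bar M)\|_{L^2}+\|\cT w^\e-\bar W\|_{L^1}\le C\e^{1/2}|\log\e|^k,\label{eq:main2}\\
\|u^\e(0)-u^0\|_{L^1}+\iint m^\e\min\{1,|u^\e-u|\}\le C\e^{1/2}|\log\e|^k.\label{eq:main3}
\end{gather}
\end{theorem}
In particular $m^\e\rightharpoonup m$ in $L^1(Q)$. If $\kappa\ge1$, then \eqref{eq:main2} bounds $\|\cT m^\e-\bar M\|_{L^2}$.

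We first introduce the mollifications used in the proof. Fix $\eta=2^{-j}\in(\e/2,\e]$, and write $\xi_\eta=(s_\eta,Du_\eta)=\nabla u_\eta$.

In space we use the Jackson kernel $\rho(h)=c_\nu\prod_i(\sin\pi\nu h_i/\sin\pi h_i)^4$, with $\nu=\lceil\e^{-1/2}\rceil$ and $\int\rho=1$. It is an even nonnegative trigonometric polynomial of degree at most $2\nu$, and $\int|h|^2\rho\lesssim\e$. Hence
\begin{equation}\label{eq:jack}
\begin{gathered}
\|D^i(\rho*g)\|_\infty\lesssim\e^{-i/2}\|g\|_\infty,\qquad\|\rho*g-g\|_\infty\lesssim\e\|D^2g\|_\infty,\\
\|\rho*g-g\|_{L^2}\lesssim\e^{1/2}\|Dg\|_{L^2},
\end{gathered}
\end{equation}
the first being Bernstein's inequality. We take $\e$ so small that $4\nu<1/\e$.

\begin{lemma}\label{lem:four}
Let $G(x,y)$ be bounded, and a trigonometric polynomial in $x$. If its degree is at most $4\nu$, then $\int G(x,x/\e)\,dx=\int\med G\,dx$. If its degree is at most $2\nu$, then $\|G(\cdot,\cdot/\e)\|_{L^2}=\|G\|_{L^2}$. If in addition $\med G=0$, then $G(x,x/\e)=\dv R(x)$ with $\|R\|_{L^2}\lesssim\e\|G\|_{L^2}$.
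\end{lemma}
\begin{proof}
A function of $x/\e$ has its frequencies in $\e^{-1}\mathbb Z^d$. This gives the first claim, and the second follows by applying it to $G^2$. If $\med G=0$, all the frequencies of $G(x,x/\e)$ have modulus at least $1/(2\e)$, and we take $R=D\Delta^{-1}[G(\cdot,\cdot/\e)]$.
\end{proof}

In time, the scale of the mollification shrinks at the endpoints. Set
\[
\delta(t)=\frac{t(T-t)}T,\qquad\tau(t)=\frac{\e^{1/2}\delta}{2(\delta+\e)^{1/2}},\qquad\chi(t)=1-\Big(1-\frac\delta\e\Big)_+^2,\qquad\gamma(t)=\frac\e{\delta+\e}.
\]
Then $\tau\le\delta/2$, $|\tau'|\le\gamma^{1/2}/2$, $\e\chi/\tau\lesssim\gamma^{1/2}$, $\e|\chi'|\le2(1-\chi)^{1/2}$ and $\int_0^T\gamma\lap\e$. The \emph{layer} $\{\chi<1\}=\{\delta<\e\}$ has measure $O(\e)$, and $\gamma\simeq1$ on it.

For $|\theta|\le1$, let $\sigma_\theta:[0,T]\to[0,T]$ be the inverse of $r\mapsto r+\theta\tau(r)$. The values of $\delta$ at $t$ and at $\sigma_\theta(t)$ are comparable, and so are those of $\tau$ and of $\gamma$. Let $\rho_0$ be a smooth even probability density with support in $(-1,1)$. We put
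\[
u^{\theta,h}(t,x)=u_\eta(\sigma_\theta(t),x+h),\qquad\xi^{\theta,h}(t,x)=(s^{\theta,h},Du^{\theta,h})=\xi_\eta(\sigma_\theta(t),x+h).
\]
Since $|\sigma_\theta'-1|\lesssim\gamma^{1/2}$, we have
\begin{equation}\label{eq:mismatch}
|\nabla u^{\theta,h}-\xi^{\theta,h}|^2\lap\gamma .
\end{equation}

\begin{lemma}\label{lem:shift}
Let $B(\xi',\xi)=K_\eta(\xi')-K_\eta(\xi)-DK_\eta(\xi)\cdot(\xi'-\xi)$. The average of $\iint B(\xi^{\theta,h},\xi_\eta)$ with respect to $\rho_0(\theta)(\rho*\rho)(h)\,d\theta\,dh$ is $\tilde O(\e)$.
\end{lemma}
\begin{proof}
By \eqref{eq:double} and \eqref{eq:mismatch}, we may replace $\xi^{\theta,h}$ with $\nabla u^{\theta,h}$. A change of variables gives
\[
E(\theta):=\iint K_\eta(\nabla u^{\theta,h})=\iint(1+\theta\tau')\,K_\eta\Big(\frac{s_\eta}{1+\theta\tau'},Du_\eta\Big),
\]
so that $0\le E''\lap\int_0^T(\tau')^2\lap\e$. By \eqref{eq:green},
\[
\iint B(\nabla u^{\theta,h},\xi_\eta)=E(\theta)-E(0)-\int u_\eta(0)\big(m_0(\cdot-h)-m_0\big)+\int\alpha_\eta(T)\big(u_T(\cdot+h)-u_T\big).
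\]
The average of $E(\theta)-E(0)$ is $\tilde O(\e)$ because $\rho_0$ is even. The averages of the other two terms are $\tilde O(\e)$ by \eqref{eq:jack} and \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct an admissible triple with $\cG\lap\e$. By \eqref{eq:log} and \eqref{eq:poly}, all the solutions of the cell problem which occur below are $\tilde O(1)$.

\smallskip\noindent\emph{Step 1: the two-scale fields.} Let
\[
(\hat M,\hat W)(t,x,y)=\int_{\R^{d+1}}(M,W)(y;\xi_\eta(t,x)-\zeta)\,\varrho_\eta(\zeta)\,d\zeta .
\]
By \eqref{eq:cd3} and Jensen's inequality,
\[
\|\pd_j\hat M(t,x)\|_{L^2_y}^2+\|\pd_j\hat W(t,x)\|^2_{L^2_y}\lap A\,\pd_j\xi_\eta\cdot\pd_j\xi_\eta,\qquad0\le j\le d .
\]
Thus \eqref{eq:H2} yields the regularity in the slow variables
\begin{equation}\label{eq:slow}
\|\nabla\hat M\|_{L^2(Q\times\T^d)}+\|\nabla\hat W\|_{L^2(Q\times\T^d)}\lap1 .
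\end{equation}
Let $(\sM,\sW)=\rho*(\hat M,\hat W)$, the convolution being in $x$, and let $(a,b)=(\med\sM,\med\sW)$. Then
\begin{equation}\label{eq:prim}
\Delta_y\sM+\dv_y\sW=0,\qquad(a,b)=\rho*(z_\eta-\eta\xi_\eta),\qquad|\sW|\lap\sM\lap a\lap1 .
\end{equation}
Let $U$, $\sV$, $\sfs$, $\sfp$ be the averages, with respect to $\rho_0(\theta)\rho(h)\,d\theta\,dh$, of
\[
u^{\theta,h},\qquad v(y;\xi^{\theta,h}),\qquad s^{\theta,h}-\Delta_yv(y;\xi^{\theta,h}),\qquad p(y;\xi^{\theta,h}),
\]
respectively. Let $\Gamma^\sharp(t,x,y)$ be the average, with respect to $\rho_0(\theta)\rho(h)\rho(h')\,d\theta\,dh\,dh'$, of
\[
\Gamma\big((\hat M,\hat W)(t,x+h',y);\ s^{\theta,h}-\Delta_yv(y;\xi^{\theta,h}),\ p(y;\xi^{\theta,h})\big).
\]
Since $\ell$ and $\ell^*$ are convex,
\begin{equation}\label{eq:jensen}
\Gamma^\sharp\ge\big[\rho*\ell(\hat M,\hat W)-\ell(\sM,\sW)\big]+\Gamma(\sM,\sW;\sfs,\sfp),
\end{equation}
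and both terms on the right are nonnegative. By convexity, \eqref{eq:breg} and \eqref{eq:Keta}, for $|\xi'|\lap1$ we have
\[
\med{\Gamma(\hat M,\hat W;s'-\Delta v',p')}\le B(\xi',\xi_\eta)+\tilde O(\eta).
\]
The function $\Gamma^\sharp$ is a trigonometric polynomial in $x$ of degree at most $4\nu$. Lemmas \ref{lem:four} and \ref{lem:shift} therefore give
\begin{equation}\label{eq:sharp}
\iint\Gamma^\sharp(t,x,x/\e)=\iint\med{\Gamma^\sharp}\lap\e .
\end{equation}
In Steps 2--4, two-scale functions are evaluated at $y=x/\e$ after the derivatives $D_x$, $D_y$ have been taken.

\smallskip\noindent\emph{Step 2: the function $\phi$.} Set
\[
\phi=U+\e\chi\sV+u_T-\rho*u_T ,
\]
so that $\phi(T)=u_T$ and $|\phi-u_\eta|\lap\e^{1/2}$. By \eqref{eq:jack},
\[
|D^2U|+|D_x\sV|+|D_xD_y\sV|\lap\e^{-1/2},\qquad|D_x^2\sV|\lap\e^{-1}.
\]
For a bounded function $g$, the substitution $r=\sigma_\theta(t)$ gives
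\[
\int_{-1}^1g(\sigma_\theta(t))\rho_0(\theta)\,d\theta=\int_0^Tg(r)\,\rho_0(\theta)\,\frac{1+\theta\tau'(r)}{\tau(r)}\,dr,\qquad\theta=\frac{t-r}{\tau(r)} .
\]
Differentiating the kernel in $t$, we get $|\pd_t\sV|\lap1/\tau$, hence $\e|\pd_t(\chi\sV)|\lap\gamma^{1/2}$. Now $\sfp=DU+D_y\sV$ and, by \eqref{eq:mismatch}, $\sfs=-\pd_tU-\Delta_y\sV+\tilde O(\gamma^{1/2})$. Computing $D\phi$ and $s_\phi$ by the chain rule, and using $1-\chi+\e^{1/2}\lesssim\gamma^{1/2}$, we obtain
\begin{equation}\label{eq:dual}
|s_\phi-\sfs|^2+|D\phi-\sfp|^2\lap\gamma .
\end{equation}

\noindent\emph{Step 3: the pair $(n,\omega)$.} Put $G=\sM-a$ and $\bar a=\rho*\alpha_\eta+m_0-\rho*m_0$, and define
\[
\tilde n=\bar a+\chi G,\qquad\tilde\omega=\rho*w_\eta+\chi(\sW-b).
\]
Then $\tilde n(0)=m_0$. Moreover $(\tilde n,\tilde\omega)$ differs by $\tilde O(\e)$ from
\[
(n_0,\omega_0):=(1-\chi)(a,b)+\chi(\sM,\sW).
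\]
Since $-\pd_t\bar a+\dv(\rho*w_\eta)=0$, and the terms of order $\e^{-1}$ cancel by \eqref{eq:prim}, we have
\[
-\pd_t\tilde n+\e\Delta\tilde n+\dv\tilde\omega=\dv\big(R_1+\e D\bar a+2\e\chi D_xG\big)+r,
\]
where
\begin{align*}
R_1&=-\e\chi'D_y\Delta_y^{-1}G,\\
r&=\chi\big(-\pd_tG+\dv_x(\sW-b)-\e\Delta_xG\big)+\e\chi'\dv_xD_y\Delta_y^{-1}G .
\end{align*}
Here $\med r=0$. By \eqref{eq:slow}, \eqref{eq:H2} and \eqref{eq:jack}, the $L^2$ norms of $r$, $D_xG$ and $D\bar a$ are $\tilde O(1)$. By Lemma \ref{lem:four}, the right hand side equals $\dv(R_1+R_2)$ with $\|R_2\|_{L^2(Q)}\lap\e$. Also, $|R_1|\lap(1-\chi)^{1/2}a$ by \eqref{eq:prim}.

For a constant $\beta>0$, the pair
\[
n=\frac{\tilde n+\beta m_0}{1+\beta},\qquad\omega=\frac{\tilde\omega-R_1-R_2-\beta\e Dm_0}{1+\beta}
\]
solves \eqref{eq:FP}. As $m_0>0$, we can choose $\beta\lap\e$ in such a way that
\begin{equation}\label{eq:n}
n\ge\tfrac12(n_0+\e),\qquad|n-n_0|\lap\e,\qquad\omega=\omega_0-R_1+R_3,\qquad\|R_3\|_{L^2(Q)}\lap\e .
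\end{equation}
The triple $(n,\omega,\phi)$ is admissible, and
\begin{equation}\label{eq:close}
\|n-\sM\|_{L^1}+\|n-\sM\|_{L^2}^2+\|\omega-\sW\|_{L^1}\lap\e .
\end{equation}

\noindent\emph{Step 4: the duality gap and the cost.} By \eqref{eq:gap} and \eqref{eq:n},
\[
\Gamma(n,\omega;\sfs,\sfp)\lap\Gamma(n_0,\omega_0;\sfs,\sfp)+\frac{|R_1|^2}{n_0+\e}+\frac{|R_3|^2}\e+\e .
\]
In the layer, the first two terms on the right are $\tilde O(1)$, since $|\omega_0|\lap n_0$ and $n_0\ge(1-\chi)a$. Outside the layer, $R_1=0$ and $(n_0,\omega_0)=(\sM,\sW)$. Thus \eqref{eq:jensen} and \eqref{eq:sharp} give
\begin{equation}\label{eq:gap2}
\iint\Gamma(n,\omega;\sfs,\sfp)+\iint\Gamma(\sM,\sW;\sfs,\sfp)\lap\e .
\end{equation}
By \eqref{eq:double} and \eqref{eq:dual}, we conclude that $\cG\lap\e$.

Next, the definition of $\Gamma$, \eqref{eq:gap2} and \eqref{eq:close} show that $\iint\ell(n,\omega)=\iint\ell(\sM,\sW)+\tilde O(\e)$. By \eqref{eq:jensen}, \eqref{eq:sharp} and Lemma \ref{lem:four}, this equals $\iint\med{\ell(\hat M,\hat W)}+\tilde O(\e)$. We also have
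\[
\med{\ell(\hat M,\hat W)}=z_\eta\cdot\xi_\eta-K_\eta(\xi_\eta)+\tilde O(\eta):
\]
the upper bound follows from the convexity of $\ell$, and the lower bound from $\Gamma\ge0$ and \eqref{eq:pair}. Finally, $\int u_Tn(T)=\int u_T\alpha_\eta(T)+\tilde O(\e)$ by \eqref{eq:jack}. Using \eqref{eq:green} with $\psi=u_\eta$, we arrive at $\cB(n,\omega)=J_\eta+\tilde O(\e)$. Lemma \ref{lem:stab} and Theorem \ref{thm:eff} now give \eqref{eq:main1}.

\smallskip\noindent\emph{Step 5: conclusion.} By \eqref{eq:jack}, the unfolding of $\sM(t,x,x/\e)$ is $\sM(t,x,y)+\tilde O(\e^{1/2})$. By \eqref{eq:jack}, \eqref{eq:slow} and \eqref{eq:cd3},
\[
\|\sM-M(\xi_\eta)\|_{L^2(Q\times\T^d)}\lap\e^{1/2}.
\]
The same holds for $\sW$. Since $n$, $\sM$ and $M(\xi_\eta)$ are $\tilde O(1)$, the estimates for these functions carry over to their images under $\Phi$. So Lemma \ref{lem:stab}, \eqref{eq:close} and \eqref{eq:rate_eta} yield \eqref{eq:main2}.

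Lemma \ref{lem:stab} also gives $\int n|u^\e-u_\eta|(t)\lap\e^{1/2}$ for all $t$. For $t=0$, together with \eqref{eq:rate_eta}, this bounds the first term in \eqref{eq:main3}. The second term is at most
\[
\|m^\e-n\|_{L^1}+\iint n|u^\e-u_\eta|+\iint n|u_\eta-u| .
\]
In the last integral we use $n\lap a+\e$, $\|a-m\|_{L^1}\lap\e^{1/2}$, $|u_\eta-u|\le C$ and \eqref{eq:rate_eta}. This proves \eqref{eq:main3}.
\end{proof}

We end by showing that the exponent in \eqref{eq:main2} is optimal, even for constant data.

\begin{proposition}\label{prop:sharp}
Let $m_0=1$ and $u_T=0$, and let $(v,\mu,\lambda)$ solve \eqref{eq:cell} with $(P,\alpha)=(0,1)$. If $\mu\not\equiv1$, then, for $\e$ sufficiently small,
\[
\|\Phi(\cT m^\e)-\Phi(\bar M)\|_{L^2}\ge c\,\e^{1/2}.
\]
This is the case if $H=|p|^2/2$ and $f=f_0(m)+V(y)$ with $V$ nonconstant.
\end{proposition}
\begin{proof}
The pair $u=\lambda(t-T)$, $m=1$ solves \eqref{eq:eff}, so $\bar M=\mu(y)$. The triple
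\[
n=1+\chi(\mu-1),\qquad\omega=\chi\mu H_p(D_yv)+\e\chi'D_y\Delta_y^{-1}(\mu-1),\qquad\phi=u+\e\chi v,
\]
evaluated at $y=x/\e$, is admissible. Its gap vanishes outside the layer and is bounded inside it, because $\min\mu>0$. Hence $\cG\lesssim\e$. By Lemma \ref{lem:stab} and \eqref{eq:gap},
\[
\int_0^t\|w^\e(r)\|_{L^1}\,dr\lesssim t+(\e t)^{1/2}.
\]
Choose a smooth periodic $\zeta$ with $\med{\zeta(\mu-1)}=1$, and test the equation for $m^\e$ with $\zeta(x/\e)$. We get
\[
\Big|\int\zeta(x/\e)\,(m^\e(t)-1)\Big|\le C\big(t/\e+(t/\e)^{1/2}\big)\le\tfrac12\qquad\text{for }t\le c\e .
\]
For these times $\|m^\e(t)-\mu(\cdot/\e)\|_{L^1}\ge c$, and hence $\|\Phi(m^\e(t))-\Phi(\mu(\cdot/\e))\|_{L^2}\ge c$ by \eqref{eq:elem}. Integrating in $t$ gives the claim. In the example, $\mu\equiv1$ would imply $\Delta v=0$, and then $V$ would be constant.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
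Put $s^\e=f(m^\e)-H(Du^\e)=-\pd_tu^\e-\e\Delta u^\e\in L^1(Q)$. We have
\[
\iint(ns_\phi+\omega\cdot D\phi)=\int m_0\phi(0)-\int u_Tn(T).
\]
The same identity holds if $(n,\omega)$ is replaced by $(m^\e,w^\e)$, or if $\phi$ is replaced by $u^\e$, as one sees by testing the equations. If both are replaced, it is the identity in Definition \ref{def:weak}. So in all four cases $\iint\Gamma$ is the sum of $\cB$ and of a term which depends only on $\phi$, or only on $u^\e$. Since $\Gamma(m^\e,w^\e;s^\e,Du^\e)=0$, we deduce
\[
\cB(n,\omega)-J^\e=\iint\Gamma(n,\omega;s^\e,Du^\e)=\cG-\iint\Gamma(m^\e,w^\e;s_\phi,D\phi),
\]
which gives the first two claims.

Let $N=N(s_\phi+H(D\phi))\le R^k$. By \eqref{eq:gap}, both $\Phi(m^\e)$ and $\Phi(n)$ are within $C\cG^{1/2}$ of $\Phi(N)$ in $L^2$. As $m^\e$ and $n$ have mass one, \eqref{eq:elem} gives $\|m^\e-n\|_{L^1}\lesssim\cG^{1/2}$. For the same reason, \eqref{eq:gap} gives
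\[
\|w^\e-m^\e H_p(D\phi)\|_{L^1}+\|\omega-nH_p(D\phi)\|_{L^1}\lesssim\cG^{1/2},
\]
and the bound on $w^\e-\omega$ follows.

Finally, by Kato's inequality, $(-\pd_t-\e\Delta)|u^\e-\phi|\le\operatorname{sgn}(u^\e-\phi)(s^\e-s_\phi)$. Testing with $n$ on $(t,T)$ and using \eqref{eq:FP}, we get
\[
\int n|u^\e-\phi|(t)\le\iint\big|n(s^\e-s_\phi)+\omega\cdot(Du^\e-D\phi)\big| .
\]
The expression inside the modulus equals $\Gamma(n,\omega;s_\phi,D\phi)-\Gamma(n,\omega;s^\e,Du^\e)+\Psi(m^\e)-\Psi(N)$. By \eqref{eq:elem} and $\Psi\lesssim\Phi^2$, its $L^1$ norm is at most $R^k\cG^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
We begin with a gradient bound of a classical type (cf.\ \cite{lions}). If $v$ is periodic, belongs to $W^{2,q}$ for all finite $q$, and solves $-\Delta v+H(y,P+Dv)=h$, then
\begin{equation}\label{eq:grad}
\|P+Dv\|_\infty\lesssim1+\|h\|_\infty^{1/2}.
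\end{equation}
As in \cite{cm}, we argue by compactness and the strong maximum principle. If \eqref{eq:grad} fails, there are solutions such that $G_j=\max|P_j+Dv_j|$, attained at $y_j$, satisfies $G_j^2\ge j(1+\|h_j\|_\infty)$. Set
\[
\tilde v_j(x)=P_j\cdot x/G_j+v_j(y_j+x/G_j)-v_j(y_j),
\]
so that $|D\tilde v_j|\le1=|D\tilde v_j(0)|$. Along a subsequence, $G_j^{-2}H(y_j,G_j\,\cdot)$ converges to some $H_\infty\in C^{1,1}$ with $H_\infty(p)\ge c|p|^2$. By (H1) and the $W^{2,q}$ estimates, $\tilde v_j$ converges in $C^1_{loc}$ to an entire solution of $-\Delta\tilde v+H_\infty(D\tilde v)=0$. Let $e=D\tilde v(0)$. The function $\pd_e\tilde v$ solves a linear equation and attains its maximum $1$, so it is constant. Hence $D\tilde v\equiv e$ and $H_\infty(e)=0$, a contradiction.

Now let $(v,\mu,\lambda)$ solve \eqref{eq:cell}, and put $M=\alpha\mu$, $p=P+Dv$ and $R=2+|P|+\alpha$. Multiply the first equation by $\mu$ and use the second one. By the convexity of $H$,
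\begin{equation}\label{eq:energy}
\med{\mu f(M)}+\lambda=\med{\mu\,(H(p)-H_p(p)\cdot Dv)}\le\med{\mu H(P)}\lesssim1+|P|^2 .
\end{equation}
Integrating the first equation gives $\lambda\ge-C-\med{f(M)}$, and we have $f(M)\le\frac12\mu f(M)+f(2\alpha)$. Therefore $\med{\mu f(M)}$, $|\lambda|$ and $\|M\|_{L^{1+\kappa}}$ are at most $R^k$.

Let $S=\max M$. By \eqref{eq:grad}, $|H_p(p)|\le b_0:=R^k+CS^{\kappa/2}$. Harnack's inequality \cite[Theorem 8.20]{gt} on balls of radius $c/b_0$ gives $\max\mu\lesssim b_0^{d/q}\|\mu\|_{L^q}$ for $q\ge1$. With $q=1+\kappa$ we obtain
\[
S\le R^k\big(1+S^{\frac{\kappa d}{2(1+\kappa)}}\big).
\]
The exponent of $S$ is less than one because $\kappa(d-2)<2$. So $S$ and $b_0$ are bounded by a power of $R$. The same is then true for $Dv$, for $\Delta v$ and, taking $q=1$, for $\mu$.

For existence, take $\tilde\mu\in C(\T^d)$ and $\sigma\in[0,1]$. Solve the ergodic HJ equation with right hand side $f(y,\sigma\alpha\tilde\mu_+)+\lambda$, and then the linear equation for $\mu$. Both problems are uniquely solvable, as is well known. By \eqref{eq:grad} and elliptic regularity, the map $(\sigma,\tilde\mu)\mapsto\mu$ is continuous and compact. It is constant for $\sigma=0$, and we have just bounded its fixed points. The Leray-Schauder theorem gives a solution.

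The computation leading to \eqref{eq:cd1} uses only the equations, so it applies to any two solutions of \eqref{eq:cell}, with $s=-\lambda$ and $s'=-\lambda'$. For $P=P'$ it reads
\[
\big\langle|\Phi(M)-\Phi(M')|^2+(M+M')|p-p'|^2\big\rangle\lesssim(\alpha-\alpha')(\lambda'-\lambda).
\]
This proves uniqueness for $\alpha>0$, and the strict monotonicity of $\bar H$. For $\alpha=0$ the system is decoupled, and uniqueness is classical. Continuity in $(P,\alpha)$ follows from uniqueness and compactness. Finally, $\med{\mu f(M)}\ge c\alpha^\kappa-C$ by Jensen's inequality, and \eqref{eq:energy} gives the upper bound on $\bar H$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{cccm} S. Cacace, F. Camilli, A. Cesaroni, C. Marchi, An ergodic problem for Mean Field Games: qualitative properties and numerical simulations, arXiv:1801.08828.
\bibitem{cm} F. Camilli, C. Marchi, A continuous dependence estimate for viscous Hamilton-Jacobi equations on networks with applications, arXiv preprint, March 2023.
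\bibitem{cgpt} P. Cardaliaguet, P.J. Graber, A. Porretta, D. Tonon, Second order mean field games with degenerate diffusion and local coupling, NoDEA 22 (2015).
\bibitem{cdm} A. Cesaroni, N. Dirr, C. Marchi, Homogenization of a mean field game system in the small noise limit, SIAM J. Math. Anal. 48 (2016).
\bibitem{cdg} D. Cioranescu, A. Damlamian, G. Griso, The periodic unfolding method in homogenization, SIAM J. Math. Anal. 40 (2008).
\bibitem{fgy} R. Ferreira, D. Gomes, X. Yang, Two-scale homogenization of a stationary mean-field game, ESAIM Control Optim. Calc. Var. 26 (2020).
\bibitem{gt} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{gm} P.J. Graber, A.R. M\'esz\'aros, Sobolev regularity for first order mean field games, arXiv:1708.06190.
\bibitem{ks} D. Kinderlehrer, G. Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, 1980.
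\bibitem{ll} J.-M. Lasry, P.-L. Lions, Mean field games, Jpn. J. Math. 2 (2007).
\bibitem{lieb} G.M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988).
\bibitem{lions} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, J. Analyse Math. 45 (1985).
\bibitem{ls} P.-L. Lions, P.E. Souganidis, Homogenization of the backward-forward mean-field games systems in periodic environments, arXiv:1909.01250.
\bibitem{lty} Z. Liu, H.V. Tran, Y. Yu, Sharp global and almost everywhere convergence rates for periodic homogenization of viscous quadratic Hamilton-Jacobi equations, arXiv:2604.19948.
\bibitem{marchi} C. Marchi, Continuous dependence estimates for the ergodic problem of Bellman equation with an application to the rate of convergence for the homogenization problem, arXiv:1301.4105.
\bibitem{munoz} S. Mu\~noz, Classical and weak solutions to local first-order mean field games through elliptic regularity, arXiv:2006.07367.
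\bibitem{porretta} A. Porretta, Weak solutions to Fokker-Planck equations and mean field games, Arch. Ration. Mech. Anal. 216 (2015).
\bibitem{qsty} J. Qian, T. Sprekeler, H.V. Tran, Y. Yu, Optimal rate of convergence in periodic homogenization of viscous Hamilton-Jacobi equations, Multiscale Model. Simul. 22 (2024).
\bibitem{sant} F. Santambrogio, Regularity via duality in calculus of variations and degenerate elliptic PDEs, J. Math. Anal. Appl. 457 (2018).
\bibitem{tz} W. Tang, Y.P. Zhang, The convergence rate of vanishing viscosity approximations for mean field games, arXiv:2303.14560.
\end{thebibliography}
\end{document}
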